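\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dist}{dist}

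\title{Singularities of deep polynomial neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the singular points on the neuromanifold of a fully connected
network of any depth, with or without biases, whose activation is a monomial
or a generic polynomial vanishing at the origin. Above an explicit activation
degree, a network function is a singular point of the neurovariety exactly when
it can be computed with one hidden neuron fewer. The same functions are the
boundary points that belong to the real neuromanifold. This proves a conjecture
of Graziani and answers a question of Shahverdi, Marchetti and Kohn for these
activations. The main step is to show that weights escaping to infinity cannot
produce a second branch of the neurovariety through a minimal network.
\end{abstract}

\maketitle

\section{Introduction}

Training a neural network means searching the set of functions that its
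architecture can compute. This set, the neuromanifold, is rarely smooth. Its
singularities affect both statistical inference and gradient descent, and they
have been proposed as a reason for the tendency of networks to discard neurons
during training \cite{MSMTK,SMK}. To make such an explanation precise, one needs
to know where the singularities are.

Polynomial activations turn this into a question of algebraic geometry. The
neuromanifold is then semialgebraic, and one asks which of its points are
singular on its Zariski closure, the neurovariety. For a linear network with a
bottleneck, these are the matrices of deficient rank, that is, the maps computed
by a narrower network. Shahverdi, Marchetti and Kohn proved that many subnetworks
of a nonlinear fully connected network are singular as well
\cite[Theorem 4.2]{SMK}. They asked whether all singularities arise in this way.

Graziani found counterexamples in small activation degree, and conjectured that
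monomial networks of large degree have no such exceptional singularities
\cite[Conjecture 6.7]{Gra}. He showed that they have three possible causes: a
critical point of the parametrization, a disconnected fiber, and a failure of
properness. The first two have received much attention. Kohn, Marchetti, Shabir,
Shahverdi and Wang determined the critical points for monomials of large degree
\cite[Theorem 5.1]{KMSSW}. Fibers were studied for monomials in \cite{FRWY}, and
for generic polynomials in \cite{KMMM,CH}. The third cause concerns sequences of
unbounded weights, about which these results say nothing. For networks with one
hidden layer, one output, no biases and a monomial activation of large degree,
Grill, Kohn and Marchetti recently classified the singular and boundary points
\cite{GKM}. They left deep networks and general polynomial activations open.

In this paper, we classify the singular points on the neuromanifold in every
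depth. In \S\ref{sec:background}, we fix the setting and state the results. In
\S\ref{sec:stability}, we reduce smoothness to a statement about networks whose
weights are Laurent series. We prove that statement for monomials in
\S\ref{sec:monomial}, using Wronskians, and for generic polynomials in
\S\ref{sec:generic}, by differentiating with respect to the activation. In
\S\ref{sec:subnetworks}, we treat subnetworks and complete the classification.

\smallskip
\textbf{Main contributions.} Theorem \ref{thm:smooth} shows that the
neurovariety is smooth at every minimal network. It also shows that the weights
of such a network can be recovered stably from its function, with no a priori
bound on their size. This proves Graziani's conjecture
(Remark \ref{rem:graziani}). Theorem \ref{thm:class} identifies both the singular
points and the boundary points on the neuromanifold with the subnetworks. The two
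main tools are Lemma \ref{lem:border}, a substitute for the Newman--Slater
theorem that survives limits, and Lemma \ref{lem:vary}, which isolates one neuron
in an approximate identity between networks. The degree needed for generic
activations is polynomial in the size of the network.

\section{Background}\label{sec:background}

Fix positive widths $\dd=(d_0,\dots,d_L)$ with $L\ge2$, and univariate
polynomials $\sigma_1,\dots,\sigma_{L-1}$. A \emph{parameter} $\theta$ consists
of matrices $W_\ell\in\C^{d_\ell\times d_{\ell-1}}$ and biases
$b_\ell\in\C^{d_\ell}$ for $1\le\ell\le L$. Starting from
$z_0=x=(x_1,\dots,x_{d_0})$, put
\[
 h_\ell=W_\ell z_{\ell-1}+b_\ell\quad(1\le\ell\le L),\qquad
 z_\ell=\sigma_\ell(h_\ell)\quad(1\le \ell<L),
\]
where $\sigma_\ell$ acts on each coordinate. A \emph{hidden neuron} is a pair
$\nu=(\ell,j)$ with $1\le\ell<L$ and $1\le j\le d_\ell$. Its
\emph{preactivation} is the polynomial $h_\nu=h_{\ell,j}\in\C[x]$. We write
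\[
 p=\sum_{\ell=1}^{L}d_\ell(d_{\ell-1}+1),\qquad
 N=\sum_{\ell=1}^{L-1}d_\ell,\qquad
 P=\prod_{\ell=1}^{L-1}d_\ell,\qquad
 m=\max_{1\le\ell<L}d_\ell .
\]
The map $\Psi(\theta)=h_L$ sends $\Theta=\C^p$ to a finite-dimensional space of
polynomial maps. Throughout, $A$ denotes either $\Theta$ or its subspace of
parameters with all biases zero.

\begin{definition}
The \emph{neurovariety} $\V$ is the Zariski closure of $\Psi(A)$. For real
activations, the \emph{neuromanifold} is $\M_\dd=\Psi(A\cap\R^p)$, and
$\partial\M_\dd$ is its boundary in the Euclidean topology of $\V(\R)$.
\end{definition}

The variety $\V$ is irreducible, and it equals the Euclidean closure of
$\Psi(A)$. We consider two kinds of activations.
\begin{itemize}
\item[(M)] \emph{Monomial:} $\sigma_\ell(t)=t^{r_\ell}$, with $r_\ell>9mP$ for
every $\ell$.
\item[(G)] \emph{Generic:} every $\sigma_\ell$ equals
$\sigma(t)=s_1t+\dots+s_rt^r$, where $r\ge2N(2p+1)$ and $s$ lies in a nonempty
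Zariski open subset of $(\C^\times)^r$.
\end{itemize}
The open set in (G) is constructed in \S\ref{sec:generic}. It depends only on
$\dd$ and $r$. For networks with biases, a constant term of $\sigma$ can be
absorbed into the biases. For networks without biases, $\sigma(0)=0$ is a
hypothesis, as it is in \cite{KMMM}.

The map $\Psi$ is invariant under a group $\Gamma$ that preserves $A$. In case
(G), it consists of the permutations of the neurons within each hidden layer. In
case (M), it is generated by these and the rescalings \cite{KTB}: multiply row
$j$ of $(W_\ell\,|\,b_\ell)$ by $c\in\C^\times$ and column $j$ of $W_{\ell+1}$ by
$c^{-r_\ell}$. This multiplies $h_{\ell,j}$ by $c$ and changes no other
preactivation.

\begin{definition}
A parameter is \emph{minimal} if, for $1\le\ell<L$, the matrix $W_\ell$ has no
zero row, the matrix $W_{\ell+1}$ has no zero column, and the rows of
$(W_\ell\,|\,b_\ell)$ are pairwise nonproportional in case (M) and pairwise
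distinct in case (G).
\end{definition}

If one of these conditions fails in layer $\ell$, then a neuron of that layer can
be deleted, absorbed into the next bias, or merged with another neuron. Thus
$\Psi(\theta)$ is computed with widths $\dd-\ee_\ell$, where $\ee_\ell$ is the
unit vector at position $\ell$. These operations keep real parameters real and
zero biases zero. We call a function computed with widths $\dd-\ee_\ell$, for
some $1\le\ell<L$, a \emph{subnetwork}.

\begin{theorem}\label{thm:smooth}
Assume {\rm(M)} or {\rm(G)}. Let $\theta^*\in A$ be minimal and let
$f=\Psi(\theta^*)$.
\begin{enumerate}
\item The variety $\V$ is smooth at $f$, of dimension $\dim A-\dim\Gamma$.
\item There are $C,\eta>0$ such that, for every $\theta\in A$ with
$\|\Psi(\theta)-f\|<\eta$, some $\gamma\in\Gamma$ satisfies
$\|\gamma\theta-\theta^*\|\le C\|\Psi(\theta)-f\|$.
\item If $\theta^*$ and the activations are real, then
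$f\notin\partial\M_\dd$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:class}
Let $d_0,\dots,d_{L-1}\ge2$. Assume {\rm(G)}, or assume {\rm(M)} with all
$r_\ell\ge p$. Then a point of $\Psi(A)$ is singular on $\V$ if and only if it is
a subnetwork. For real activations,
\[
 \M_\dd\cap\Sing\V\;=\;\M_\dd\cap\partial\M_\dd\;=\;
 \bigcup_{\ell=1}^{L-1}\M_{\dd-\ee_\ell}.
\]
\end{theorem}

\begin{remark}\label{rem:graziani}
For monomial networks without biases, Graziani calls a parameter \emph{full} if
it is minimal and every $W_\ell$ has maximal rank. A singular point in $\Psi(A)$
is \emph{exceptional} if it lies outside the closure of the image of the non-full
parameters. He conjectured that for all widths there is a threshold for the
activation degrees beyond which no such point exists \cite[Conjecture 6.7]{Gra}.
Theorem \ref{thm:smooth}(1) gives the threshold $9mP\le9m^L$. For $m\ge3$ and
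$L\ge3$, this is also below the bound $9(m(m-1))^{L-1}$ under which the critical
points were determined in \cite{KMSSW}.
\end{remark}

\section{Stability and Smoothness}\label{sec:stability}

An injective immersion can meet the singular locus of the closure of its image.
For an example, take the normalization of a nodal curve and remove one of the two
points over the node. The second condition below excludes this behavior. Both
conditions refer to the full space $\Theta$, even when $\theta^*$ has zero
biases.

\begin{definition}
A parameter $\theta^*$ is \emph{regular} if the kernel of $d\Psi$ at $\theta^*$
is the tangent space of the orbit $\Gamma\theta^*$. It is \emph{stable} if, for
every neighborhood $\Omega$ of $\theta^*$, there is a neighborhood $U$ of
$\Psi(\theta^*)$ with $\Psi^{-1}(U)\subseteq\Gamma\Omega$.
\end{definition}

\begin{proposition}\label{prop:criterion}
The conclusions of Theorem \ref{thm:smooth} hold for every minimal parameter
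$\theta^*\in A$ that is regular and stable.
\end{proposition}

\begin{proof}
In case (G), let $S=A$. In case (M), choose one nonzero entry in each row of
$W^*_1,\dots,W^*_{L-1}$, and let $S\subseteq A$ be the affine subspace on which
these $N$ entries keep their values. By rescaling layers $1,2,\dots,L-1$ in turn,
one moves each point of $A$ near $\theta^*$ to a point of $S$ near $\theta^*$. In
the same order, one sees that an infinitesimal rescaling tangent to $S$ is zero.
Thus in both cases $\dim S=\dim A-\dim\Gamma$, and regularity makes $\Psi|_S$ an
immersion at $\theta^*$.

Choose a closed ball $B\subset S$ centered at $\theta^*$ so small that $\Psi$
embeds a neighborhood of $B$ in $S$ and is bi-Lipschitz on $B$. The set
$\Gamma B$ contains a neighborhood of $\theta^*$ in $A$. Since $\Gamma$ preserves
$A$, stability gives an open set $U\ni f$ with
$A\cap\Psi^{-1}(U)\subseteq\Gamma B$. This proves (2).

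The set $\Psi(A)$ is dense in $\V$ and $\Psi(B)$ is compact. Hence
$\V\cap U=\Psi(B)\cap U$. So $\V$ is a complex submanifold of dimension $\dim S$
near $f$, which proves (1). In the real case, $\Psi|_B$ is injective and commutes
with complex conjugation. Every real point of $\V\cap U$ therefore comes from a
real point of $B$, which proves (3).
\end{proof}

We test stability on arcs. Let $K=\C((\eps))$, $\OO=\C[[\eps]]$ and
$\mm=\eps\OO$. For a nonzero polynomial $g$ over $K$, let $v(g)$ be the least
power of $\eps$ occurring in $g$, and let $\ini(g)$ be its coefficient, a nonzero
polynomial over $\C$. Put $v(0)=\infty$. On products, $v$ is additive and $\ini$
is multiplicative, so both extend to rational functions. We write
$g\equiv\tilde g$ if $v(g-\tilde g)>0$, and we write $\bar g$ for the reduction
of $g\in\OO[x]$ modulo $\mm$. We will use the following fact.
\begin{equation}\label{eq:integral}
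\begin{gathered}
\text{If $y_1,\dots,y_n\in\OO[x]$ have linearly independent reductions,}\\
\text{$a_i\in K$ and $\textstyle\sum_i a_iy_i\in\OO[x]$, then all $a_i$ lie in
$\OO$.}
\end{gathered}
\end{equation}
Otherwise, dividing by an $a_i$ of least valuation and reducing would give a
relation among the $\bar y_i$.

In the rest of this section and in \S\ref{sec:monomial} and \S\ref{sec:generic},
the polynomials $h_\ell$ and $z_\ell$ belong to $\theta^*$. The analogues of
$h_\ell$ for a second parameter $\theta\in K^p$ are denoted by $g_\ell$. The
group $\Gamma(K)$ allows rescalings by $K^\times$ in case (M), and equals
$\Gamma$ in case (G).

\begin{lemma}\label{lem:arcs}
Suppose that $1,z_{\ell,1},\dots,z_{\ell,d_\ell}$ are linearly independent for
each $\ell<L$. Suppose also that every $\theta\in K^p$ with $g_L\equiv h_L$ can
be moved by $\Gamma(K)$ so that $g_\ell\equiv h_\ell$ for all $\ell$. Then
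$\theta^*$ is stable.
\end{lemma}

\begin{proof}
If not, there is a ball $\Omega$ around $\theta^*$ such that, for every $t>0$,
the semialgebraic set $\Theta\setminus\Gamma\Omega$ contains a point $\theta$
with $\|\Psi(\theta)-\Psi(\theta^*)\|<t$. Such a point can be chosen as a
semialgebraic function of $t$. This function has a convergent Puiseux expansion
for small $t>0$; see \cite{BCR}. Substituting a power of $\eps$ for $t$ gives a
convergent $\theta\in K^p$ with $g_L\equiv h_L$ and
$\theta(\eps)\notin\Gamma\Omega$ for small $\eps>0$.

Take $\gamma\in\Gamma(K)$ as in the hypothesis. By \eqref{eq:integral}, all
entries of $\gamma\theta$ lie in $\OO$. Linear independence then gives
$\gamma\theta\equiv\theta^*$. This remains true when the scalars in $\gamma$ are
replaced by their leading terms. Then $\gamma(\eps)\theta(\eps)$ converges to
$\theta^*$, contradicting $\theta(\eps)\notin\Gamma\Omega$.
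\end{proof}

\section{Monomial Activations}\label{sec:monomial}

Newman and Slater proved that high powers of pairwise nonproportional polynomials
are linearly independent, with a bound on the exponent that depends only on the
number of polynomials \cite{NS}. Their theorem was applied to networks in
\cite{FRWY}. It does not pass to limits.

\begin{example}\label{ex:limit}
For every $r\ge2$,
\[
 (t^{r-1})^r=\lim_{\eps\to0}\frac{(t^r+\eps)^r-(t^r)^r}{r\eps}.
\]
Both bases on the right tend to $t^r$, which is not proportional to $t^{r-1}$.
\end{example}

We show that a limit of this kind can only change a small part of the base. We
then show that the neurons of a minimal network are too far apart for this to
matter.

\subsection{Limits of sums of powers}

The degree of a nonzero rational function in $t$ is the larger of the degrees of
its numerator and denominator in lowest terms. For nonzero $u,w\in\C[t]$, put
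\[
 \dist(u,w)=\deg(u/w).
\]
This function is symmetric, satisfies the triangle inequality, and vanishes
exactly when $u$ and $w$ are proportional. The first lemma is the classical
Wronskian argument of \cite{NS}, with polynomial coefficients allowed.

\begin{lemma}\label{lem:NS}
Let $n\ge2$, and let $u_1,\dots,u_n\in\C[t]$ be nonzero with pairwise distances
at least $\Delta>0$. Suppose that $\sum_jc_ju_j^r=0$, where the $c_j\in\C[t]$
have degree at most $e$ and are not all zero. Then
\[
 \bigl(r-n(n-2)\bigr)\Delta\le(n-1)e .
\]
In particular, $u_1^r,\dots,u_n^r$ are linearly independent if $r>n(n-2)$.
\end{lemma}

\begin{proof}
We may assume $r>n(n-2)$. Among the nonzero terms $c_ju_j^r$, choose a minimal
linearly dependent set, say the first $k\ge2$ terms. Divide $u_1,\dots,u_k$ by
their greatest common divisor, and let $H$ be the largest resulting degree. Then
$H\ge\Delta$. By minimality, the Wronskians of any $k-1$ of the $k$ terms are
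nonzero scalar multiples of one polynomial $Y$.

At any point of $\C$, some $u_j$ does not vanish. Omitting that term at each
point shows that $\prod_{j\le k}u_j^{r-k+2}$ divides $Y$. Omitting instead a term
with $\deg u_j=H$ bounds $\deg Y$. With $T=\sum_{j\le k}\deg u_j\le kH$, we get
\[
 (r-k+2)T\le\deg Y\le r(T-H)+(k-1)e .
\]
Hence $(r-k(k-2))H\le(k-1)e$, which implies the claim.
\end{proof}

The next proof removes the terms of a sum one at a time, by dividing and
differentiating. This is the classical factorization of the Wronskian operator.
Dutta, Dwivedi and Saxena used division and differentiation to study limits of
arithmetic circuits \cite{DDS}. For the use of Wronskians on limits of sums of
powers, see also the discussion in \cite[\S1.2.1]{KST}.

\begin{lemma}\label{lem:border}
Let $h\in\C[t]$ and $g_1,\dots,g_n\in K[t]$ be nonzero of degree at most $D$, and
let $r\ge n$. If $h^r\equiv\sum_ia_ig_i^r$ with $a_i\in K$, then for some $k$,
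\[
 \dist\bigl(h,\ini(g_k)\bigr)\le\frac{n(n-1)D}{r-n+1}.
\]
\end{lemma}

\begin{proof}
The bound increases with $n$, so we may assume that the $g_i^r$ are linearly
independent over $K$. Define operators on $K(t)$ by $\Lambda_0(y)=y$ and
\[
 \Lambda_k(y)=\frac{\Wr(g_1^r,\dots,g_k^r,y)}{\Wr(g_1^r,\dots,g_k^r)},
\]
and put $\rho_k=\Lambda_{k-1}(g_k^r)\ne0$. Then
\begin{equation}\label{eq:factor}
 \Lambda_k(y)=\rho_k\cdot\bigl(\Lambda_{k-1}(y)/\rho_k\bigr)',
\end{equation}
because both sides are monic differential operators of order $k$ that annihilate
the independent functions $g_1^r,\dots,g_k^r$.

Every nonzero $q\in K(t)$ satisfies $v(q')\ge v(q)$, and the inequality is strict
exactly when $\ini(q)$ is constant. By \eqref{eq:factor}, $v(\Lambda_k(y))$ is
therefore nondecreasing in $k$. Now $v(\Lambda_0(h^r))=0$, whereas
\[
 v(\Lambda_n(h^r))=v\Bigl(\Lambda_n\bigl(h^r-\textstyle\sum_ia_ig_i^r\bigr)\Bigr)>0 .
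\]
Let $k$ be the first index with $v(\Lambda_k(h^r))>0$. By \eqref{eq:factor}, the
nonzero function
\[
 q=\frac{\Lambda_{k-1}(h^r)}{\rho_k}
  =\frac{\Wr(g_1^r,\dots,g_{k-1}^r,h^r)}{\Wr(g_1^r,\dots,g_{k-1}^r,g_k^r)}
\]
satisfies $v(q')>v(q)$. So $\ini(q)$ is constant.

If $\deg g\le D$ and $0\le i<k$, then the $i$th derivative of $g^r$ is
$g^{r-k+1}$ times a polynomial of degree at most $(k-1)D$. Taking these factors
out of the columns of both Wronskians gives
\[
 q=(h/g_k)^{r-k+1}R_1/R_2,
\]
where $R_1,R_2\in K[t]$ are nonzero of degree at most $k(k-1)D$. Applying $\ini$,
we obtain $(r-k+1)\dist(h,\ini(g_k))\le k(k-1)D$.
\end{proof}

In Example \ref{ex:limit} we have $D=r$ and distance one. So the order $D/r$ of
the bound cannot be improved.

\subsection{Minimal networks}

Assume (M) and let $\theta^*$ be minimal. Put $h_{\ell,0}=1$ and
$D_\ell=r_1\cdots r_{\ell-1}$. For any parameter, the preactivations in layer
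$\ell$ have degree at most $D_\ell$. A \emph{general line} means a general
parametrized affine line in $\C^{d_0}$. On it, any given finite set of nonzero
polynomials stays nonzero, and nonproportional pairs stay nonproportional.

\begin{lemma}\label{lem:separation}
On a general line, and for $1\le\ell<L$, the polynomials
$h_{\ell,0},\dots,h_{\ell,d_\ell}$ are nonzero and their least pairwise distance
$\Delta_\ell$ satisfies
\begin{equation}\label{eq:separation}
 \Delta_\ell>8d_\ell^2D_\ell/r_\ell .
\end{equation}
Moreover, $1,z_{\ell,1},\dots,z_{\ell,d_\ell}$ are linearly independent.
\end{lemma}

\begin{proof}
Minimality gives $\Delta_1=1$. Suppose that $\Delta_\ell>0$. Since
$r_\ell>d_\ell^2-1$, the powers $h_{\ell,j}^{r_\ell}$ with $0\le j\le d_\ell$ are
independent by Lemma \ref{lem:NS}. Let $\ell+1<L$. By minimality, the polynomials
$h_{\ell+1,0},\dots,h_{\ell+1,d_{\ell+1}}$ are combinations of these powers with
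nonzero, pairwise nonproportional coefficient vectors.

Take two of them, with coefficient vectors $a$ and $\tilde a$. Their ratio is a
nonconstant function $\alpha/\beta$, written in lowest terms, and
\[
 \sum_{j=0}^{d_\ell}(a_j\beta-\tilde a_j\alpha)\,h_{\ell,j}^{r_\ell}=0 .
\]
The coefficients are not all zero, since $\alpha$ and $\beta$ are independent.
Lemma \ref{lem:NS} with $e=\deg(\alpha/\beta)$ yields
$\Delta_{\ell+1}\ge(r_\ell-d_\ell^2+1)\Delta_\ell/d_\ell>0$.

A sum of integers that are at least two is at most their product. Hence
$\sum_{k=1}^{L-1}(d_k^2-1)\le mP$, and
\[
 \frac{\Delta_\ell}{D_\ell}\ge
 \prod_{k=1}^{\ell-1}\frac1{d_k}\Bigl(1-\frac{d_k^2-1}{r_k}\Bigr)
 \ge\frac{8}{9\,d_1\cdots d_{\ell-1}}
 \ge\frac{8d_\ell^2}{9mP}>\frac{8d_\ell^2}{r_\ell}. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:monomial}
In case {\rm(M)}, every minimal parameter is regular and stable.
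\end{proposition}

\begin{proof}
Both arguments descend from the output layer. When we treat layer $\ell$, we drop
the index $\ell$ from $d_\ell$, $r_\ell$, $D_\ell$, $\Delta_\ell$, $h_{\ell,j}$
and $g_{\ell,j}$. The entries of $W^*_{\ell+1}$ and $b^*_{\ell+1}$ are $w^*_{ij}$
and $b^*_i$, and likewise for other parameters.

\emph{Regularity.} Let a dot denote differentiation along a vector
$\dot\theta\in\ker d\Psi$, so that $\dot h_L=0$. Suppose that
$\dot h_{\ell+1}=0$. Then for each $i$,
\[
 \dot b_i\,h_0^{r-1}+\sum_{j=1}^d
 \bigl(\dot w_{ij}h_j+r\,w^*_{ij}\dot h_j\bigr)h_j^{r-1}=0 .
\]
If some coefficient were nonzero, Lemma \ref{lem:NS} on a general line would give
$(r-d^2)\Delta\le dD$. But $r-d^2>r/2$, so this contradicts
\eqref{eq:separation}. For each $j$, some $w^*_{ij}$ is nonzero, and hence
$\dot h_j$ is a scalar multiple of $h_j$. Subtracting infinitesimal rescalings in
layer $\ell$ from $\dot\theta$ makes all $\dot h_j$ zero, without changing the
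derivative of any other preactivation. In the end $\dot h_\ell=0$ in every layer.
The linear independence in Lemma \ref{lem:separation} then forces
$\dot\theta=0$.

\emph{Stability.} We verify the hypothesis of Lemma \ref{lem:arcs}. Let
$\theta\in K^p$ and suppose that $g_{\ell+1}\equiv h_{\ell+1}$, that is,
\begin{equation}\label{eq:layer}
 b_i+\sum_{j=1}^dw_{ij}g_j^r\;\equiv\;b_i^*+\sum_{j=1}^dw^*_{ij}h_j^r
 \qquad\text{for all }i .
\end{equation}
It suffices to arrange $g_j\equiv h_j$ for all $j$ by permuting and rescaling
layer $\ell$. Restrict to a line that is general with respect to the $h_j$ and
the initial forms of the nonzero $g_j$, and on which Lemma \ref{lem:separation}
holds. Taking initial forms of the $g_j$ commutes with this restriction.

Fix $j\ge1$ and choose $i$ with $w^*_{ij}\ne0$. By \eqref{eq:layer}, $h_j^r$ is
congruent to a $K$-linear combination of at most $2d$ powers. Their bases are the
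$h_k$ with $0\le k\le d$ and $k\ne j$, together with the nonzero $g_k$. By
Lemma \ref{lem:border}, the initial form of one of these bases has distance from
$h_j$ at most
\[
 \frac{2d(2d-1)D}{r-2d+1}\le\frac{4d^2D}{r}<\frac\Delta2 .
\]
The first inequality holds because $r\ge2d(2d-1)$. This base is none of the
$h_k$, so it is some $g_{\pi(j)}$. By the triangle inequality, $\pi$ is
injective, and hence is a permutation of $\{1,\dots,d\}$. After permuting and
rescaling, we may assume that $v(g_j)=0$ and $\dist(h_j,\bar g_j)<\Delta/2$ for
all $j$.

In the list $1,h_1,\dots,h_d,\bar g_1,\dots,\bar g_d$, the only pairs that can be
proportional are now $(h_j,\bar g_j)$. Since $r>4d^2-1$, Lemma \ref{lem:NS} shows
that pairwise nonproportional members of this list have independent $r$th powers.
In particular, $1,\bar g_1^r,\dots,\bar g_d^r$ are independent. By
\eqref{eq:integral}, all $b_i$ and $w_{ij}$ lie in $\OO$, so we can reduce
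\eqref{eq:layer} modulo $\mm$. If $h_j$ were not proportional to $\bar g_j$, this
would give $w^*_{ij}=0$ for all $i$, contrary to minimality. So $h_j$ and
$\bar g_j$ are proportional on the line, and hence on $\C^{d_0}$. A final
rescaling gives $g_j\equiv h_j$.
\end{proof}

Propositions \ref{prop:criterion} and \ref{prop:monomial} prove
Theorem \ref{thm:smooth} in case (M).

\section{Generic Activations}\label{sec:generic}

Let $\sigma=s_1t+\dots+s_rt^r$ with $r\ge2N(2p+1)$. Until the last proof of this
section, we assume that $s_1,\dots,s_r\in\C$ are algebraically independent over
$\Q$. An identity that holds for such an activation can be differentiated with
respect to it. The same is true of a congruence modulo $\mm$, even if the weights
have poles.

\subsection{Varying the activation}

Let $R$ be a polynomial with rational coefficients in $s$, $x$ and further
variables $y=(y_1,\dots,y_q)$. A \emph{test polynomial} is
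$\tau=\tau_1t+\dots+\tau_rt^r\in\OO[t]$. We put
\[
 \partial_\tau R=\sum_{k=1}^r\tau_k\frac{\partial R}{\partial s_k},
\]
which is the derivative of $R$ when $\sigma$ moves in the direction $\tau$. In
the next lemma, $R$ and its partial derivatives are evaluated at our fixed $s$
and at a point $y\in K^q$. They are thus elements of $K[x]$.

\begin{lemma}\label{lem:vary}
Let $e\in\{1,2\}$ and $r\ge en(q+1)$. Suppose that $R\equiv0$ and that
\[
 \partial_\tau R=\sum_{\nu=1}^n\sum_{i=0}^{e-1}\lambda_{\nu i}\,\tau^{(i)}(u_\nu)
\]
for every test polynomial $\tau$, with fixed $\lambda_{\nu i},u_\nu\in K[x]$.
Suppose that $u_1$ and the $\lambda_{1i}$ lie in $\C[x]$, that $u_1$ is
nonconstant, and that $u_\nu\not\equiv u_1$ for $\nu\ne1$. Then $\lambda_{1i}=0$
for all $i$.
\end{lemma}

\begin{proof}
Extend $s_1,\dots,s_r$ to a transcendence basis of $\C$ over $\Q$. The partial
derivative with respect to $s_k$ extends to a derivation $\delta_k$ of $\C$. Let
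it act on $K[x]$ coefficientwise, treating $\eps$ and $x$ as constants. This is a
derivation of $K[x]$ that preserves $\mm[x]$. The chain rule gives
\begin{equation}\label{eq:derive}
 \frac{\partial R}{\partial s_k}
 +\sum_{c=1}^q\delta_k(y_c)\frac{\partial R}{\partial y_c}
 =\delta_k(R)\equiv0\qquad(1\le k\le r).
\end{equation}

Suppose that the conclusion fails, and let $i_0$ be the largest index with
$\lambda_{1i_0}\ne0$. Choose points $x^0,\dots,x^q\in\C^{d_0}$ such that, for all
$a$,
\begin{equation}\label{eq:points}
 \lambda_{1i_0}(x^a)\,u_1(x^a)\ne0,\qquad
 u_\nu(x^b)\not\equiv u_1(x^a)\quad\text{whenever }(\nu,b)\ne(1,a).
\end{equation}
General points have this property. Indeed, as a polynomial in $x^0,\dots,x^q$, the
difference $u_\nu(x^b)-u_1(x^a)$ has valuation at most zero. For $b=a$ this is a
hypothesis, and for $b\ne a$ it holds because $u_1\in\C[x]$ is nonconstant. It is
enough to avoid the zeros of the initial forms of these differences.

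The $q+1$ vectors $\bigl(\frac{\partial R}{\partial y_c}(x^a)\bigr)_c\in K^q$
satisfy a linear relation with coefficients $\alpha_0,\dots,\alpha_q$. After
scaling and renumbering, we may assume that all $\alpha_a$ lie in $\OO$ and that
$\alpha_0=1$. Evaluate \eqref{eq:derive} at the points $x^a$ and take this
combination. The terms $\delta_k(y_c)$ cancel, and we obtain
\begin{equation}\label{eq:test}
 \sum_{a=0}^q\alpha_a\sum_{\nu,i}\lambda_{\nu i}(x^a)\,
 \tau^{(i)}\bigl(u_\nu(x^a)\bigr)\in\mm
\end{equation}
for every test polynomial $\tau$.

Put $\xi=u_1(x^0)\in\C^\times$. For $(\nu,b)\ne(1,0)$, let $\zeta=u_\nu(x^b)$. Set
$\phi_{\nu b}=t-\zeta$ if $\zeta\in\OO$, and $\phi_{\nu b}=1-t/\zeta$ otherwise.
Then $\phi_{\nu b}\in\OO[t]$ vanishes at $\zeta$, and $\phi_{\nu b}(\xi)$ is a
unit of $\OO$ by \eqref{eq:points}. The polynomial
\[
 \tau=t\,(t-\xi)^{i_0}\prod_{(\nu,b)\ne(1,0)}\phi_{\nu b}^{\,e}
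\]
has degree at most $en(q+1)\le r$, so it is a test polynomial. For this choice,
every term of \eqref{eq:test} is exactly zero except
$\lambda_{1i_0}(x^0)\tau^{(i_0)}(\xi)$. That term is a unit, a contradiction.
\end{proof}

\subsection{Minimal networks}

Let $\theta^*$ be minimal. The dependence of the network on its activation is
described by
\begin{equation}\label{eq:chain}
 \partial_\tau z_0=0,\qquad
 \partial_\tau h_{\ell}=W^*_{\ell}\,\partial_\tau z_{\ell-1},\qquad
 \partial_\tau z_\nu=\tau(h_\nu)+\sigma'(h_\nu)\,\partial_\tau h_\nu .
\end{equation}
In particular, $\partial_\tau z_\nu$ is $\tau(h_\nu)$ plus a combination, with
polynomial coefficients, of the $\tau(h_\mu)$ from earlier layers. We apply
Lemma \ref{lem:vary} three times, always with $en\le2N$ and $q\le2p$.

\begin{lemma}\label{lem:independent}
The preactivations $h_\nu$ of all hidden neurons are nonconstant and pairwise
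distinct. The polynomials $1,x_1,\dots,x_{d_0}$ and $z_\nu$, with $\nu$ ranging
over all hidden neurons, are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $1$ and the entries of $z_0,\dots,z_{\ell-1}$ are independent, as
they are for $\ell=1$. A preactivation in layer $k\le\ell$ is a constant plus a
nonzero combination of the entries of $z_{k-1}$. By minimality, all these
preactivations are nonconstant and pairwise distinct.

Now let $R=0$ be a linear relation among $1$ and the entries of
$z_0,\dots,z_\ell$. Take $y$ to consist of $\theta^*$ and the coefficients of the
relation. There are at most $1+d_0+N\le p$ coefficients. For $\nu$ in layer
$\ell$, the coefficient of $\tau(h_\nu)$ in $\partial_\tau R$ is the coefficient
of $z_\nu$ in $R$. It is zero by Lemma \ref{lem:vary} with $e=1$. The remaining
coefficients vanish by induction.
\end{proof}

\begin{proposition}\label{prop:generic}
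The parameter $\theta^*$ is regular and stable.
\end{proposition}

\begin{proof}
\emph{Regularity.} Since $\Gamma$ is finite, we must show that $d\Psi$ is
injective. Let $\dot\theta\ne0$, and consider the first layer $\ell$ with
$(\dot W_\ell,\dot b_\ell)\ne0$. Then
$\dot h_\ell=\dot W_\ell z_{\ell-1}+\dot b_\ell$ is nonzero by
Lemma \ref{lem:independent}. It remains to show, for any $\ell<L$, that
$\dot h_\ell\ne0$ implies $\dot h_{\ell+1}\ne0$.

Choose $j$ with $\dot h_{\ell,j}\ne0$, and a nonzero entry $w^*_{ij}$ of
$W^*_{\ell+1}$. Put $R=\dot h_{\ell+1,i}$ and $y=(\theta^*,\dot\theta)$.
Differentiating \eqref{eq:chain} along $\dot\theta$ shows that $\partial_\tau R$
is a combination of the $\tau(h_\nu)$ and $\tau'(h_\nu)$ in layers up to $\ell$.
The coefficient of $\tau'(h_{\ell,j})$ is $w^*_{ij}\dot h_{\ell,j}\ne0$. By
Lemma \ref{lem:vary} with $e=2$, we cannot have $R=0$.

\emph{Stability.} By \eqref{eq:chain},
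\[
 \partial_\tau h_L=\sum_\nu\lambda_\nu\,\tau(h_\nu),
\]
where $\lambda_\nu\in\C[x]^{d_L}$ is the derivative of the output with respect to
the value $z_\nu$. For $\nu=(\ell,j)$, this is also the derivative of $\Psi$ when
$b_{\ell+1}$ moves along column $j$ of $W^*_{\ell+1}$. That column is nonzero, so
$\lambda_\nu\ne0$ by regularity.

Let $\theta\in K^p$ satisfy $g_L\equiv h_L$. Fix $\nu$ and a coordinate $i$ in
which $\lambda_\nu$ is nonzero. Apply Lemma \ref{lem:vary} to
$R=h_{L,i}-g_{L,i}$, with $y=(\theta^*,\theta)$ and $e=1$. The $n=2N$ arguments
of $\tau$ are the hidden preactivations of the two networks, and we take
$u_1=h_\nu$. The lemma shows that another of these arguments is congruent to
$h_\nu$. The $h_\mu$ are distinct, so $g_{\pi(\nu)}\equiv h_\nu$ for some hidden
neuron $\pi(\nu)$. For the same reason, $\pi$ is injective, and hence bijective.
Thus every $g_\mu$ lies in $\OO[x]$, and the reductions $\bar g_\mu$ are the
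$h_\nu$ in some order.

We check that $\pi$ preserves layers. Suppose that, after permutations within
layers, $g_k\equiv h_k$ for all $k<\ell$, where $\ell<L$. The inputs to layer
$\ell$ of $\theta$ then reduce to $z_{\ell-1}$. By \eqref{eq:integral}, each
$\bar g_{\ell,j}$ lies in the span of $1$ and the entries of $z_{\ell-1}$. By
Lemma \ref{lem:independent} and minimality, the only $h_\nu$ in this span are
those of layer $\ell$. A permutation within this layer therefore gives
$g_\ell\equiv h_\ell$. Now apply Lemma \ref{lem:arcs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth} in case {\rm(G)}]
Let $Z\subseteq\C^r$ be the set of $s$ for which some minimal parameter fails to
be regular or stable. This is a first-order condition on real and imaginary
parts, so $Z$ is semialgebraic. It is therefore a finite union of connected real
analytic manifolds \cite{BCR}. By Proposition \ref{prop:generic}, $Z$ is covered
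by the countably many complex hypersurfaces defined over $\Q$. By the Baire
category theorem, each of the manifolds has a nonempty open subset inside one of
these hypersurfaces. By the identity theorem, the whole manifold lies in it.

Hence $Z$ lies in a proper Zariski closed set. We take the complement of this set
in $(\C^\times)^r$ as the open set in (G), and apply
Proposition \ref{prop:criterion}.
\end{proof}

\section{Subnetworks}\label{sec:subnetworks}

In this section, we assume the hypotheses of Theorem \ref{thm:class} and fix a
hidden layer $\ell$. The first proof follows the tangent space argument of
\cite[Theorem 4.2]{SMK}. The bottleneck condition imposed there is not needed.

\begin{proposition}\label{prop:singular}
Every function computed with widths $\dd-\ee_\ell$ is a singular point of $\V$.
\end{proposition}

\begin{proof}
These functions form the image of the linear subspace $A_\ell\subset A$ on which
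the last column of $W_{\ell+1}$ vanishes. As $\Sing\V$ is closed, it suffices to
treat $f=\Psi(\theta)$ for general $\theta\in A_\ell$. Let $\lambda$ be the
derivative of the output of $\theta$ with respect to the value $h_{\ell+1,1}$.

For general $\theta\in A_\ell$, we have $\lambda\ne0$, and the polynomials
$u=z_{\ell-1,1}$ and $\tilde u=z_{\ell-1,2}$ are nonconstant and nonproportional.
Indeed, these conditions are Zariski open. They hold when the $(1,1)$ entry of
every $W_k$ is one, the $(2,2)$ entry of $W_k$ is one for $k<\ell$, and all other
weights and biases vanish.

We can replace the last row of $(W_\ell\,|\,b_\ell)$ by any $(w\,|\,0)$ without
changing $f$ or $\lambda$. Differentiating with respect to the $(1,d_\ell)$ entry
of $W_{\ell+1}$ shows that the Zariski tangent space $T_f\V$ contains
$\lambda\,\sigma_\ell(w\cdot z_{\ell-1})$ for every $w$. In case (G), all $s_k$
are nonzero, so $T_f\V$ contains the $r$ independent vectors $\lambda u^k$ with
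$1\le k\le r$. In case (M), it contains the $r_\ell+1$ independent vectors
$\lambda u^k\tilde u^{r_\ell-k}$. In both cases $\dim T_f\V>p\ge\dim\V$.
\end{proof}

\begin{proposition}\label{prop:boundary}
For real activations, $\M_{\dd-\ee_\ell}\subseteq\partial\M_\dd$.
\end{proposition}

\begin{proof}
Let $A'\subset A$ be the fixed locus of complex conjugation composed with the
exchange of the last two neurons in layer $\ell$. It is a real form of the vector
space $A$, and $\Psi(A')\subseteq\V(\R)$. Every $f\in\M_{\dd-\ee_\ell}$ lies in
$\Psi(A')$: duplicate the last neuron in layer $\ell$ of the narrower network,
and give each copy half of its outgoing weights.

Since $d_0,\dots,d_{L-1}\ge2$, the minimal parameters form a nonempty Zariski
open subset of $A$. They are therefore dense in $A'$. It remains to show that
$\Psi(\theta)\notin\M_\dd$ for minimal $\theta\in A'$. Otherwise,
Theorem \ref{thm:smooth}(2) puts a real parameter in the orbit $\Gamma\theta$.
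The preactivations of $\theta$ are then real in case (G), and multiples of real
polynomials in case (M). But the last two preactivations in layer $\ell$ are
complex conjugates. They would be equal in case (G) and proportional in case (M).
This contradicts Lemma \ref{lem:independent} or Lemma \ref{lem:separation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Subnetworks are singular by Proposition \ref{prop:singular}, and those with real
parameters are boundary points by Proposition \ref{prop:boundary}. Conversely,
suppose that $\Psi(\theta)$ is singular, or that $\theta$ is real and
$\Psi(\theta)\in\partial\M_\dd$. Then $\theta$ is not minimal, by
Theorem \ref{thm:smooth}. Hence $\Psi(\theta)$ is computed with widths
$\dd-\ee_\ell$ for some $\ell$, by a real parameter if $\theta$ is real.
\end{proof}

\section{Conclusion}

For monomial and generic activations of large degree, three properties of a
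network function coincide: it is singular, it lies on the boundary, and it can be
computed with fewer neurons. At every other network function, the neuromanifold
is locally an analytic manifold, and the weights are stably determined up to
symmetry.

Several questions remain. Our threshold for monomials is exponential in the depth.
Can it be made polynomial, as it is for generic activations? We have classified
the singular and boundary points that a network attains. Which further ones occur
only as limits of networks? Finally, what happens for networks without biases
when $\sigma(0)\ne0$, so that a neuron with no incoming weights acts as a bias?

\end{document}
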